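\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\GFF}{\mathrm{GFF}}
\newcommand{\wick}[1]{{:}#1{:}}
\newcommand{\avg}[1]{\langle #1\rangle}

\title{Optimal regularity and tails in the multiscale coupling\\ of $\cP(\phi)_2$ models to the Gaussian free field}
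\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the regularity and the tails of the difference field in the multiscale coupling of Barashkov, Gunaratnam and Hofstetter between the $\cP(\phi)_2$ measure and the Gaussian free field on the torus. If $\cP$ has degree $N\geq4$ and $0<\alpha<2$, the $\cC^\alpha$ norm of this field has tail at most $\exp(-cx^{4/(2+\alpha(N-2))})$. The bound is uniform in the scale, in the lattice spacing and, for weighted norms, in the volume. No coupling of the two continuum measures has a better tail exponent, or a difference with finite expected $H^2$ norm. We also find the exact logarithmic corrections at regularity $2$.

The coupling is the unique strong solution of the Polchinski SDE without any cut-off, and the lattice couplings converge to the continuum one in every $L^p$. The proofs combine the martingale property of the renormalised force with a concentration inequality for the $\cP(\phi)_2$ measure.
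\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Model and main results}

Let $\Omega=\R^2/\Z^2$. For $1/\epsilon\in\N$ let $\Omega_\epsilon=\Omega\cap\epsilon\Z^2$, where each point has mass $\epsilon^2$, and let $\Delta^\epsilon$ be the nearest neighbour Laplacian. We include the continuum as the case $\epsilon=0$. Fix $m>0$, put $A=-\Delta^\epsilon+m^2$, and let $\gamma$ be the law of the Gaussian free field with covariance $A^{-1}$. Fix a polynomial $\cP(x)=\sum_{n=1}^Na_nx^n$ of even degree $N\geq4$ with $a_N>0$. (The case $N=2$ is Gaussian.) The $\cP(\phi)_2$ measure \cite{Ne} is
\begin{equation}
\nu(d\phi)=\frac1Ze^{-V(\phi)}\gamma(d\phi),\qquad V(\phi)=\int_{\Omega_\epsilon}\wick{\cP(\phi)}\,dx,
\end{equation}
with Wick ordering relative to $\gamma$.

We use the Pauli--Villars decomposition
\[
c_t=(A+1/t)^{-1},\qquad \dot c_t=q_t^2,\qquad q_t=(1+tA)^{-1}.
\]
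One cylindrical Brownian motion $W$ in $L^2(\Omega)$, with backward filtration $\cF^t=\sigma(W_s-W_t\colon s\geq t)$, defines the Gaussian processes $\Phi^\GFF_t=\int_t^\infty q_s\,dW_s$ for all $\epsilon\geq0$. The small scale field $Y_t=\Phi_0^\GFF-\Phi_t^\GFF$ has covariance $c_t$. The renormalised potential $v_t(\varphi)=-\log\E[e^{-V(\varphi+Y_t)}]$ has gradient
\begin{equation}\label{eq:grad}
\nabla v_t(\varphi)=\frac{\E[\wick{\cP'(\varphi+Y_t)}\,e^{-V(\varphi+Y_t)}]}{\E[e^{-V(\varphi+Y_t)}]},
\end{equation}
and the Polchinski SDE is
\begin{equation}\label{eq:sde}
\Phi_t^\cP=\Phi_t^\Delta+\Phi_t^\GFF,\qquad \Phi_t^\Delta=-\int_t^\infty\dot c_s\nabla v_s(\Phi_s^\cP)\,ds .
\end{equation}

Barashkov, Gunaratnam and Hofstetter \cite[Theorem 1.1]{BGH} solved \eqref{eq:sde} on the lattice with an energy cut-off. They then removed both cut-offs by taking limits in law along subsequences. Their difference field $\Phi_t^\Delta$ has a bounded second moment in $H^1$, and in $H^2$ for $t$ away from $0$. In $H^\alpha$ with $1<\alpha<2$ they bound a fractional moment, whose order is at most $1/2$ and decreases with $N$. This gives H\"older regularity below $1$. They leave open whether the threshold $2$ is optimal, and suggest that the estimates weaken as $N$ grows.

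Our first theorem gives all moments, in H\"older--Zygmund spaces $\cC^\alpha$ of every order $\alpha<2$. The degree only affects the growth rate of the moments. To state it, we attach a function $b_\cS$ to each of the following spaces $\cS$:
\begin{equation}\label{eq:b}
b_\cS(R)=\begin{cases}
R^{1+\alpha(N-2)/2},&\cS=\cC^\alpha,\quad 0<\alpha<2,\\
R^{1+\beta(N-2)/2},&\cS=H^{1+\beta},\quad 0\leq\beta<1,\\
R\sqrt{\log R},&\cS=L^\infty .
\end{cases}
\end{equation}

\begin{theorem}\label{thm:main}
For every $\epsilon\geq0$, equation \eqref{eq:sde} has a pathwise unique solution that is continuous from $(0,\infty]$ to $\cC^{1/2}$. This solution is $(\cF^t)$-adapted and extends continuously to $t=0$ in $H^{-\kappa}$ for every $\kappa>0$, with $\Phi_0^\cP\sim\nu$. In particular, $\Phi_t^\cP$ is independent of $\Phi_0^\GFF-\Phi_t^\GFF$. Moreover, the following hold.
\begin{enumerate}
\item[(i)] For each space $\cS$ in \eqref{eq:b} there is $C$, independent of $\epsilon$, such that
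\begin{equation}\label{eq:main}
\E\Big[\sup_{t\geq0}\|\Phi_t^\Delta\|_\cS^p\Big]^{1/p}\leq C\,b_\cS(\sqrt p)\qquad\text{for all }p\geq2 .
\end{equation}
Hence $\P\big(\sup_t\|\Phi_t^\Delta\|_\cS>eC\,b_\cS(R)\big)\leq e^{-R^2}$ for all $R\geq2$.
\item[(ii)] For $\kappa\in(0,1)$ there is a random variable $\Lambda$, each of whose moments is bounded uniformly in $\epsilon$, such that for all $s,t\geq0$ and $0\leq\alpha\leq2-\kappa$,
\[
\|\Phi_t^\Delta-\Phi_s^\Delta\|_{\cC^\alpha}\leq\Lambda|t-s|^{1-(\alpha+\kappa)/2},\qquad \|\Phi_t^\Delta\|_{\cC^{4-\kappa}}\leq\Lambda/t .
\]
\item[(iii)] Let $I_\epsilon$ denote trigonometric extension. For $\alpha<2$, as $\epsilon\to0$,
\[
\sup_{t\geq0}\|I_\epsilon\Phi_t^{\Delta_\epsilon}-\Phi_t^{\Delta_0}\|_{H^\alpha(\Omega)}+\sup_{t\geq0}\big\|\Phi_t^{\Delta_\epsilon}-\Phi_t^{\Delta_0}|_{\Omega_\epsilon}\big\|_{\cC^\alpha(\Omega_\epsilon)}\to0
\]
in $L^p(\P)$ for every $p<\infty$.
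\end{enumerate}
\end{theorem}

For the $\phi^4_2$ field, the tail in $\cC^\alpha$ is thus at most $\exp(-cx^{2/(1+\alpha)})$. For every $\cP$, the case $\cS=L^\infty$ shows that the maxima of the two lattice fields differ by a random variable with all exponential moments bounded uniformly in $\epsilon$.

The next theorem shows that neither the functions $b_\cS$ nor the threshold $2$ can be improved, even by a different coupling. Here $\Delta_j$ is the $j$-th Littlewood--Paley projector and $1/0=\infty$.

\begin{theorem}\label{thm:optimal}
Let $\epsilon\geq0$ and let $(\phi,\phi')$ be any coupling of $\nu$ and $\gamma$. The following hold with constants $c,R_0,j_0>0$ that depend neither on $\epsilon$ nor on the coupling.
\begin{enumerate}
\item[(i)] For $\cS$ as in \eqref{eq:b} and $R\geq R_0$ with $R^{(N-2)/2}\leq1/\epsilon$,
\[
\P\big(\|\phi-\phi'\|_\cS>c\,b_\cS(R)\big)\geq e^{-R^2}.
\]
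\item[(ii)] For $x\in\Omega_\epsilon$ and $j\geq j_0$ with $2^j\leq1/\epsilon$, we have $\E|\Delta_j(\phi-\phi')(x)|\geq c4^{-j}$. In particular, $\E\|\phi-\phi'\|_{H^2}=\infty$ if $\epsilon=0$.
\end{enumerate}
\end{theorem}

For the coupling \eqref{eq:sde} we also identify the behaviour at the threshold.

\begin{theorem}\label{thm:endpoint}
Let $\epsilon=0$, $\lambda_2=N/2-1$ and $\lambda_\infty=N-3/2$. For $r\in\{2,\infty\}$, the random variables $\Theta_j=4^jj^{-\lambda_r}\|\Delta_j\Phi_0^\Delta\|_{L^r}$, $j\geq1$, satisfy
\[
\sup_j\E[\Theta_j^p]<\infty\quad\text{for all }p<\infty,\qquad \lim_{\delta\to0}\limsup_{j\to\infty}\P(\Theta_j\leq\delta)=0 .
\]
In particular, $\Phi_0^\Delta\notin H^2$ almost surely.
\end{theorem}

Finally, the H\"older estimate does not depend on the volume, whatever the coefficients of $\cP$.

\begin{theorem}\label{thm:volume}
Let $\epsilon>0$ and $L\in4\N$, and define $\gamma$, $\nu$ and the solution of \eqref{eq:sde} on the torus $\epsilon\Z^2/L\Z^2$. Let $0<\alpha<2$, $0<\vartheta\leq1$, $w(x)=(1+|x|)^{-\vartheta}$ and $\|f\|_{\cC^\alpha(w)}=\sup_j2^{j\alpha}\|w\Delta_jf\|_{L^\infty}$. There is $C$, independent of $\epsilon$ and $L$, such that
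\[
\E\Big[\sup_{t\geq0}\|\Phi_t^\Delta\|_{\cC^\alpha(w)}^p\Big]^{1/p}\leq Cp^{1/2+\alpha(N-2)/4}\qquad\text{for all }p\geq2 .
\]
\end{theorem}

We do not address uniqueness or strong solutions in the limit $L\to\infty$. Nor do we claim that the logarithms in Theorem~\ref{thm:endpoint} are optimal among all couplings.

\subsection{Method and related work}

The estimates in \cite{BGH} come from the variational method of \cite{BG20}. We use instead that $\nabla v_t(\Phi_t^\cP)$ is the conditional expectation of $\wick{\cP'(\Phi_0^\cP)}$ given $\cF^t$. This reduces the problem to estimates under $\nu$. The identity is the well-known martingale property of the F\"ollmer drift \cite{Fo,Le,BBD}, and it underlies the forward--backward equations of \cite{BG21,GM}. Working under the interacting measure is also suggested in \cite{Ho} for exponential interactions.

The sharp exponents come from Proposition~\ref{prop:conc}. Outside an event of probability $e^{-R^2}$, a sample of $\nu$ is a typical free field plus a function $h$ with $\|h\|_{H^1}^2+\|h\|_{L^N}^N\lesssim R^2$. The two constraints balance at frequency $R^{(N-2)/2}$, which explains \eqref{eq:b}. The idea of combining Borell's inequality with deterministic translation estimates is taken from rough path theory \cite{FO}. For the tails of the field itself, tested against a fixed function, see \cite{HS} in the case of $\phi^4_3$.

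Multiscale couplings of this type originate in the work \cite{BH} on the sine-Gordon field. They were extended to the Liouville and sinh-Gordon fields in \cite{HZ,Ho}. For $\phi^4_2$ in infinite volume, \cite{BG21} constructs a weak solution of a related forward--backward equation, with a second moment bound in a weighted $H^1$ space. Stochastic quantisation \cite{DD,MW,BL} gives other couplings, with a remainder of regularity close to $2$ and finite moments, but without the independence between scales. Theorem~\ref{thm:optimal} applies to these couplings on the torus as well.

\subsection{Notation}

Constants may depend on $m$, $\cP$ and on regularity exponents. Unless we say otherwise, they do not depend on $\epsilon$, $j$, $R$ or the order $p$ of a moment. We write $\|\cdot\|_{L^r}$ for norms in space and $\|\cdot\|_{p,\nu}$, $\|\cdot\|_{p,\P}$, etc.\ for $L^p$ norms of random variables. We set $\|f\|_{H^\alpha}=\|A^{\alpha/2}f\|_{L^2}$, so that $H^1$ is the Cameron--Martin space of $\gamma$.

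Let $\Omega^*_\epsilon=2\pi\Z^2\cap(-\pi/\epsilon,\pi/\epsilon]^2$. The functions $e_k(x)=\cos(k\cdot x)+\sin(k\cdot x)$, $k\in\Omega_\epsilon^*$, form a real orthonormal eigenbasis of $\Delta^\epsilon$ for every $\epsilon\geq0$. The extension $I_\epsilon$ is the isometry that maps $e_k|_{\Omega_\epsilon}$ to $e_k$. In stochastic integrals we use it to regard $L^2(\Omega_\epsilon)$ as a subspace of $L^2(\Omega)$.

\section{Besov spaces and Wick powers}\label{sec:besov}

\subsection{Littlewood--Paley estimates}

Let $\chi$ be smooth and nonincreasing on $[0,\infty)$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $S_j=\chi(2^{-j}\sqrt{-\Delta^\epsilon})$ for $j\geq0$ and $S_j=0$ for $j<0$. Let $\Delta_j=S_j-S_{j-1}$, with kernel $K_j$, and $\tilde\Delta_j=S_{j+1}-S_{j-2}$, so that $\tilde\Delta_j\Delta_j=\Delta_j$. Define
\[
\|f\|_{\cB_r^\alpha}=\sup_{j\geq0}2^{j\alpha}\|\Delta_jf\|_{L^r},\qquad \cC^\alpha=\cB_\infty^\alpha .
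\]
These norms are equivalent to the usual $B^\alpha_{r,\infty}$ norms, uniformly in $\epsilon$.

We use four standard facts, all uniform in $\epsilon$; see \cite{MP} and \cite[Appendix A]{GH} for the lattice theory. First, for $n\in\{0,1,2\}$ the kernel $K$ of $q_s^n\Delta_j$ or $q_s^n\tilde\Delta_j$ satisfies
\begin{equation}\label{eq:kernel}
|K(x)|+2^{-j}|\nabla K(x)|\lesssim(1+s4^j)^{-n}\,4^j(1+2^j|x|)^{-10}.
\end{equation}
This follows by integration by parts in the smooth, periodic symbol, and it holds uniformly on all tori of side at least $1$. Second, we have Bernstein's inequality
\[
\|\Delta_jf\|_{L^{r'}}\lesssim2^{2j(1/r-1/r')}\|\Delta_jf\|_{L^r},\qquad 1\leq r\leq r'\leq\infty,
\]
with a constant independent of $r,r'$, and likewise for $S_j$. In particular, $H^1\subset L^r$ for all $r<\infty$. Third and fourth, for $0<\kappa<s<1$,
\begin{align}
\|fg\|_{\cB_r^{-\kappa}}&\lesssim\|f\|_{\cC^{-\kappa}}\|g\|_{\cB_r^s},\label{eq:mult}\\
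\|g\|_{\cB_r^s}&\lesssim\|g\|_{L^r}+\sup_{0<|y|\leq1}|y|^{-s}\|g(\cdot+y)-g\|_{L^r}.\label{eq:diff}
\end{align}

\begin{lemma}\label{lem:product}
Let $n\geq1$, $1\leq r<\infty$, $0<\theta<1$ and $0<\kappa<\theta/(nr)$. Then
\[
\|fh^n\|_{\cB_r^{-\kappa}}\lesssim\|f\|_{\cC^{-\kappa}}\|h\|_{L^{nr}}^{n-\theta}\|h\|_{H^1}^\theta .
\]
For $r=1$ the right-hand side also bounds $|\int fh^n\,dx|$ up to a constant.
\end{lemma}

\begin{proof}
Let $\ell=nr$, $|y|\leq1$ and $\delta_yh=h(\cdot+y)-h$. We have $\|\delta_yh\|_{L^2}\lesssim|y|\,\|h\|_{H^1}$. Interpolating with $H^1\subset L^{2(\ell-1)}$ when $\ell>2$, we get $\|\delta_yh\|_{L^\ell}\lesssim|y|^{1/\ell}\|h\|_{H^1}$. By H\"older's inequality,
\[
\|\delta_y(h^n)\|_{L^r}\lesssim\|h\|_{L^\ell}^{n-1}\|\delta_yh\|_{L^\ell}\lesssim|y|^{\theta/\ell}\|h\|_{L^\ell}^{n-\theta}\|h\|_{H^1}^\theta .
\]
Also $\|h^n\|_{L^r}\lesssim\|h\|_{L^\ell}^{n-\theta}\|h\|_{H^1}^\theta$. Now apply \eqref{eq:diff} and \eqref{eq:mult} with $s=\theta/\ell$. The last claim follows from $\int g\,dx=\int\Delta_0g\,dx$.
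\end{proof}

\subsection{Wick powers}

For $\epsilon>0$ let $\cW$ be the set of all fields. For $\epsilon=0$ let $\cW$ be the set of $\phi\in H^{-1}$ such that, for each $n\leq N$, the $n$-th Wick power of $S_j\phi$ converges as $j\to\infty$ in every $\cC^{-\kappa}$, $\kappa>0$. Here Wick ordering refers to the variance of $S_j\phi$ under $\gamma$, and the limit defines $\wick{\phi^n}$. Put
\[
\cN_\kappa(\phi)=1+\sum_{n=1}^N\|\wick{\phi^n}\|_{\cC^{-\kappa}} .
\]
It is standard that $\gamma(\cW)=1$ and that
\begin{equation}\label{eq:wickmoments}
\sup_{\epsilon\geq0}\|\cN_\kappa\|_{p,\gamma}<\infty\qquad\text{for all }\kappa>0,\ p<\infty;
\end{equation}
see \cite{DD,MW} and \cite[Section 2.4]{BGH}.

If $X\in\cW$ and $h\in H^1\cup\cC^{1/2}$, then $X+h\in\cW$ and
\begin{equation}\label{eq:binomial}
\wick{(X+h)^n}=\sum_{k=0}^n\binom nk\wick{X^k}\,h^{n-k}.
\end{equation}
Indeed, this holds for the regularised fields. For each $r<\infty$ we have $(S_jh)^l\to h^l$ in $\cB_r^s$ for some $s>0$, so we can pass to the limit using \eqref{eq:mult} and Bernstein's inequality.

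\begin{lemma}\label{lem:wickconv}
For $n\leq N$ and $k\in\Omega_0^*$, the variable $\avg{\wick{(\Phi_0^{\GFF_\epsilon})^n},e_k}_{L^2(\Omega_\epsilon)}$ converges to its continuum counterpart in every $L^p(\P)$ as $\epsilon\to0$.
\end{lemma}

\begin{proof}
Let $c$ be the covariance kernel of $\Phi_0^\GFF$. Let $c^K$ be that of its projection onto the modes $|l|\leq K$, where $K<\pi/\epsilon$. Replace the field by this projection, Wick ordered with respect to its own variance. By Wick's theorem, the mean square error is
\[
n!\iint e_k(x)e_k(y)\big(c^n-(c^K)^n\big)(x-y)\,dx\,dy\lesssim\|c-c^K\|_{L^2}\lesssim K^{-1},
\]
uniformly in $\epsilon\geq0$. Here we used that $c$ and $c^K$ are bounded in each $L^r$, $r<\infty$, by the Hausdorff--Young inequality. For fixed $K$, the projected variable is a polynomial in finitely many Wiener integrals, and these converge as $\epsilon\to0$. This proves convergence in $L^2$. Hypercontractivity extends it to $L^p$.
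\end{proof}

\section{Concentration of the $\cP(\phi)_2$ measure}\label{sec:conc}

For $R\geq1$ and $p\geq2$ we put
\[
\cK_R=\{h\colon\|h\|_{H^1}^2+\|h\|_{L^N}^N\leq R^2\},\qquad \mu=\mu(R)=R^{(N-2)/2},\qquad \mu_p=\mu(\sqrt p).
\]
The main result of this section is the following.

\begin{proposition}\label{prop:conc}
There is $C$ such that, for every Borel set $\cT$ with $\gamma(\cT)\geq3/4$ and every $R\geq1$,
\[
\nu(\cT+\cK_{CR})\geq1-e^{-R^2}.
\]
\end{proposition}

We use Borell's inequality \cite{Bo} in the following form. If a Borel set has measure at least $1/2$ under a centred Gaussian measure, then its sum with the Cameron--Martin ball of radius $r$ has measure at least $1-e^{-r^2/2}$. (Such sums are Souslin sets, hence measurable.)

\subsection{Coercivity and proof of Proposition \ref{prop:conc}}

Let $\kappa_0=N^{-2}$. Coercivity bounds of the following type are familiar from \cite{BG20,BGH}.

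\begin{lemma}\label{lem:coercive}
For $\delta>0$, $X\in\cW$ and $h\in H^1$,
\[
V(X+h)\geq\frac{a_N}2\|h\|_{L^N}^N-\delta\|h\|_{H^1}^2-C_\delta\,\cN_{\kappa_0}(X)^{2N}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:binomial}, $V(X+h)-a_N\|h\|_{L^N}^N$ is a linear combination of terms $\int\wick{X^k}h^l\,dx$ with $l\leq N-1$. Those with $l=0$ are $O(\cN_{\kappa_0}(X))$. For $l\geq1$, Lemma~\ref{lem:product} with $r=1$ and $\theta=1/N$ gives the bound $C\cN_{\kappa_0}(X)\|h\|_{L^N}^{l-\theta}\|h\|_{H^1}^\theta$. Since $(l-\theta)/N+\theta/2\leq1-1/(2N)$, Young's inequality proves the claim.
\end{proof}

\begin{lemma}\label{lem:nelson}
Let $\varphi\in\cC^{1/2}$ and $t\in(0,\infty]$, and suppose that $\P(\cN_{\kappa_0}(\varphi+Y_t)\leq M)\geq1/2$. Then $\E[e^{-pV(\varphi+Y_t)}]\leq C(p,M)$ for every $p\geq1$.
\end{lemma}

\begin{proof}
The Cameron--Martin norm of $Y_t$ dominates the $H^1$ norm. Borell's inequality and Lemma~\ref{lem:coercive} therefore give
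\[
\P\big(V(\varphi+Y_t)<-\delta r^2-C_\delta M^{2N}\big)\leq e^{-r^2/2},\qquad r\geq0.
\]
Take $\delta=1/(4p)$.
\end{proof}

By Jensen's inequality, $Z\geq1$. The case $\varphi=0$, $t=\infty$ thus recovers Nelson's bound
\begin{equation}\label{eq:density}
\sup_{\epsilon\geq0}\|d\nu/d\gamma\|_{p,\gamma}<\infty\qquad\text{for all }p<\infty .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:conc}]
By \eqref{eq:wickmoments} there is $M$ such that $\cT'=\cT\cap\cW\cap\{\cN_{\kappa_0}\leq M\}$ has $\gamma(\cT')\geq1/2$. Let $a\geq1$. By Borell's inequality, the Cauchy--Schwarz inequality and \eqref{eq:density}, the complement of $\cT'+\{\|h\|_{H^1}\leq aR\}$ has $\nu$-measure at most $Ce^{-a^2R^2/4}$. Since $Z\geq1$, we also have $\nu(V>aR^2)\leq e^{-aR^2}$. Fix $a$ so large that the sum of these two bounds is at most $e^{-R^2}$ for all $R\geq1$.

Outside the two events, $\phi=X+h$ with $X\in\cT'$, $\|h\|_{H^1}\leq aR$ and $V(X+h)\leq aR^2$. Lemma~\ref{lem:coercive} then gives $\|h\|_{L^N}^N\lesssim R^2$.
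\end{proof}

\subsection{Moment estimates on Wick powers}

\begin{lemma}\label{lem:det}
Let $X\in\cW$, $R\geq1$ and $h\in\cK_R$.
\begin{enumerate}
\item[(a)] For $1\leq n\leq N$, $0<\kappa\leq2/N$ and $\kappa'=\kappa/(8N)$,
\[
\|\wick{(X+h)^n}\|_{\cC^{-\kappa}}\lesssim\cN_{\kappa'}(X)\,R^n\mu^{-\kappa}.
\]
\item[(b)] For $0<\kappa\leq1/(8N)$,
\[
\|\Delta_j\wick{\cP'(X+h)}\|_{L^2}\lesssim\cN_\kappa(X)\,R\mu\,(1+2^j/\mu)^\kappa.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N\leq r<\infty$ and choose $i\geq0$ with $2^i\simeq\mu$. By Bernstein's inequality,
\begin{equation}\label{eq:GN}
\|h\|_{L^r}\lesssim2^{2i(1/N-1/r)}\|h\|_{L^N}+\sum_{j>i}2^{-2j/r}\|h\|_{H^1}\lesssim R\mu^{-2/r},
\end{equation}
because $\mu^{2/N}R^{2/N}=R$. In both parts we expand into terms $\wick{X^k}h^l$ by \eqref{eq:binomial}.

(a) For $k=0$, \eqref{eq:GN} gives $\|h^n\|_{\cC^{-\kappa}}\lesssim\|h^n\|_{L^{2/\kappa}}\lesssim R^n\mu^{-\kappa}$. For $k,l\geq1$, apply Lemma~\ref{lem:product} with $r=4/\kappa$ and $\theta=1/2$. Since $\cB_r^{-\kappa'}\subset\cC^{-\kappa}$, we obtain the bound $C\cN_{\kappa'}(X)R^{n-1}$, which also holds for $l=0$. This suffices since $\mu^\kappa\leq R$.

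(b) Put $T=R\mu^{-1/(N-1)}$. Then $T\geq R^{1/2}$ and $T^{N-1}=R\mu$, and $\|h\|_{L^{2N-2}}\lesssim T$ by \eqref{eq:GN}. The terms with $k=0$ are therefore $O(R\mu)$ in $L^2$. If $k\geq1$, then $l\leq N-2$. Lemma~\ref{lem:product} with $r=2$ and $\theta=1/4$ (or the definition of $\cN_\kappa$, if $l=0$) gives
\[
\|\Delta_j(\wick{X^k}h^l)\|_{L^2}\lesssim2^{j\kappa}\cN_\kappa(X)T^{N-2}R^{1/4}\leq2^{j\kappa}\cN_\kappa(X)R\mu\,R^{-1/4}.
\]
It remains to note that $R^{-1/4}\leq\mu^{-\kappa}$.
\end{proof}

We convert tails into moments as follows. Let $b$ be increasing with $b(2R)\leq Cb(R)$, and suppose that $\nu(|U|>b(R))\leq e^{-R^2}$ for all $R\geq1$. Then
\begin{equation}\label{eq:tailmoment}
\|U\|_{p,\nu}\leq b(\sqrt p)+\sum_{i\geq0}b(2^{i+1}\sqrt p)\,e^{-4^i}\lesssim b(\sqrt p).
\end{equation}

\begin{corollary}\label{cor:force}
For $r\in\{2,\infty\}$, $0<\kappa\leq1/(8N)$ and $p\geq2$,
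\[
\Big\|\,\|\Delta_j\wick{\cP'(\phi)}\|_{L^r}\Big\|_{p,\nu}\lesssim\sqrt p\,\mu_p^{2-2/r}(1+2^j/\mu_p)^\kappa .
\]
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:conc} to $\cT=\cW\cap\{\cN_{\kappa'}\leq M\}$ with $M$ large. Then use Lemma~\ref{lem:det} and \eqref{eq:tailmoment}. For $r=\infty$, note that $R^{N-1}=R\mu^2$.
\end{proof}

\section{Polchinski dynamics without cut-off}\label{sec:sde}

From now on $X_t=\Phi_t^\GFF$. The variance of $\Delta_jX_t(x)$ is $O((1+t4^j)^{-1})$. Doob's inequality, applied to each block, shows that $X$ is continuous in $\cC^{1/2}$ on $(0,\infty]$ and in $H^{-\kappa}$ on $[0,\infty]$. It also shows that $\sup_{t\geq t_0}\|X_t\|_{\cC^{1/2}}$ has all moments for $t_0>0$. In particular, $Y_t=X_0-X_t\in\cW$ almost surely.

Stochastic calculus runs backwards from $t=\infty$. This is ordinary stochastic calculus, since $\int_t^\infty(1+s)^{-1}dW_s$ is a cylindrical Brownian motion in the time $1/(1+t)\in[0,1]$ and generates $(\cF^t)$.

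\subsection{A weak solution via Girsanov's theorem}

Define
\[
\rho=Z^{-1}e^{-V(X_0)},\qquad \Q=\rho\,\P,\qquad \rho_t=\E[\rho\,|\,\cF^t],\qquad F=\wick{\cP'(X_0)},\qquad G_t=\E_\Q[F\,|\,\cF^t].
\]
We take continuous versions of $\rho_t$ and of the coefficients $\avg{G_t,e_k}$. Note that $X_0\sim\nu$ under $\Q$. Since $Y_t$ is independent of $\cF^t$ under $\P$, Bayes' formula and \eqref{eq:grad} give $G_t=\nabla v_t(X_t)$ almost surely, for each $t>0$. Put
\[
D_t=-\int_t^\infty\dot c_sG_s\,ds,\qquad \tilde W_t=W_t+\int_0^tq_sG_s\,ds,\qquad \cE=\int_0^\infty\|q_sG_s\|_{L^2}^2\,ds .
\]

\begin{proposition}\label{prop:weak}
Under $\Q$, the process $\tilde W$ is a cylindrical Brownian motion and $X_t=D_t+\int_t^\infty q_s\,d\tilde W_s$. Moreover,
\begin{equation}\label{eq:energy}
\sup_{t\geq0}\|D_t\|_{H^1}^2\leq\cE,\qquad \sup_{\epsilon\geq0}\E_\Q[e^{\cE/16}]<\infty .
\end{equation}
\end{proposition}

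\begin{proof}
The variable $V(X_0)$ is a finite sum of multiple Wiener integrals. Its Malliavin derivative is $s\mapsto q_sF$, whose norm is $\|F\|_{H^{-1}}$. By \eqref{eq:wickmoments}, \eqref{eq:density} and the chain rule, $\rho\in\mathbb D^{1,2}$ with derivative $-\rho\,q_sF$. The Clark--Ocone formula \cite[Section 1.3]{Nu} gives
\[
\rho_t=1-\int_t^\infty\rho_s\avg{q_sG_s,dW_s}.
\]
Since $\inf_t\rho_t>0$ almost surely, we have $\cE<\infty$ and $\log\rho=-\int_0^\infty\avg{q_sG_s,dW_s}-\cE/2$. Girsanov's theorem proves the first claim.

Since $\int_0^\infty\|q_sf\|_{L^2}^2\,ds=\|f\|_{H^{-1}}^2$, the Cauchy--Schwarz inequality gives $|\avg{f,D_t}|\leq\|f\|_{H^{-1}}\cE^{1/2}$. This is the first bound in \eqref{eq:energy}.

For the second, write $\log\rho=M+\cE/2$, where $M=-\int_0^\infty\avg{q_sG_s,d\tilde W_s}$ has quadratic variation $\cE$. Then
\[
\E_\Q[e^{\cE/16}]=\E_\Q[\rho^{1/4}e^{-M/4-\cE/16}]\leq\E_\Q[\rho^{1/2}]^{1/2}\,\E_\Q[e^{-M/2-\cE/8}]^{1/2}\leq\E[\rho^{3/2}]^{1/2},
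\]
because a stochastic exponential has expectation at most $1$. Now use \eqref{eq:density}.
\end{proof}

\subsection{Strong existence and uniqueness}

\begin{lemma}\label{lem:lip}
Let $t_0,M>0$. On the ball $\|\varphi\|_{\cC^{1/2}}\leq M$, the maps $\varphi\mapsto\nabla v_t(\varphi)\in\cC^{-\kappa_0}$ are bounded and Lipschitz, uniformly in $t\geq t_0$.
\end{lemma}

\begin{proof}
Write $\varphi+Y_t=X_0+(\varphi-X_t)$. By \eqref{eq:binomial}, \eqref{eq:mult} and the algebra property of $\cC^{1/2}$, each moment of $\cN_{\kappa_0}(\varphi+Y_t)$ is bounded uniformly over the ball and over $t\geq t_0$. Lemma~\ref{lem:nelson} then gives the same for $e^{-V(\varphi+Y_t)}$. By Jensen's inequality, the denominator in \eqref{eq:grad} is bounded below.

By \eqref{eq:binomial} and \eqref{eq:mult} again, $V(\varphi+Y_t)$ and $\wick{\cP'(\varphi+Y_t)}\in\cC^{-\kappa_0}$ are Lipschitz in $\varphi$ on the ball, with constant $C_M\cN_{\kappa_0}(Y_t)$. The claim follows from $|e^{-a}-e^{-b}|\leq|a-b|(e^{-a}+e^{-b})$ and H\"older's inequality.
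\end{proof}

\begin{proposition}\label{prop:strong}
The existence, uniqueness and adaptedness statements of Theorem~\ref{thm:main} hold. Moreover, $(W,\Phi^\cP,\Phi^\Delta)$ under $\P$ has the same law as $(\tilde W,X,D)$ under $\Q$.
\end{proposition}

\begin{proof}
For a continuous path $g\colon(0,\infty]\to\cC^{1/2}$, consider the deterministic equation
\[
\Phi_t=g_t-\int_t^\infty\dot c_s\nabla v_s(\Phi_s)\,ds,\qquad t>0 .
\]
By \eqref{eq:kernel}, the norm of $\dot c_s\colon\cC^{-\kappa_0}\to\cC^{1/2}$ is $O(s^{-2})$. Lemma~\ref{lem:lip} and Gronwall's inequality show that there is at most one continuous solution. If it exists, its restriction to $[t,\infty]$ is the limit of the Picard iteration with the drift truncated outside any sufficiently large ball. Hence it is a measurable function of $g|_{[t,\infty]}$, and the set of $g$ that admit a solution is measurable.

By Proposition~\ref{prop:weak}, $X$ is $\Q$-almost surely a solution for $g_t=\int_t^\infty q_s\,d\tilde W_s$. Under $\Q$, the pair $(\tilde W,g)$ has the law of $(W,\Phi^\GFF)$ under $\P$. So a solution exists $\P$-almost surely for $g=\Phi^\GFF$, it is adapted, and the laws agree. Continuity at $t=0$ and $\Phi_0^\cP\sim\nu$ are inherited from $X$.
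\end{proof}

\section{Proof of Theorem \ref{thm:main}}

By Proposition~\ref{prop:strong}, it suffices to prove (i) and (ii) for $D$ under $\Q$.

\subsection{Estimates on the difference field}

\begin{proof}[Proof of (i)]
By \eqref{eq:kernel}, Minkowski's inequality and the conditional Jensen inequality,
\begin{equation}\label{eq:transfer}
\begin{aligned}
d_{j,r}:=\Big\|\sup_{t\geq0}\|\Delta_jD_t\|_{L^r}\Big\|_{p,\Q}
&\lesssim\int_0^\infty(1+s4^j)^{-2}\Big\|\,\|\Delta_jG_s\|_{L^r}\Big\|_{p,\Q}\,ds\\
&\lesssim4^{-j}\Big\|\,\|\Delta_jF\|_{L^r}\Big\|_{p,\Q}.
\end{aligned}
\end{equation}
On the other hand, \eqref{eq:energy} gives $\|\sup_t\|D_t\|_{H^1}\|_{p,\Q}\lesssim\sqrt p$, which is \eqref{eq:main} for $\cS=H^1$. By Bernstein's inequality, it also gives $d_{j,r}\lesssim\sqrt p\,2^{-2j/r}$ for $r\in\{2,\infty\}$.

We use this bound for $2^j\leq\mu_p$, and \eqref{eq:transfer} with Corollary~\ref{cor:force} for $2^j>\mu_p$. The result is
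\begin{equation}\label{eq:twolevel}
2^{2j/r}d_{j,r}\lesssim\sqrt p\,\min\big\{1,(\mu_p/2^j)^{2-2/r-\kappa}\big\}
\end{equation}
for every small $\kappa>0$. If $0<\beta<2-2/r$ and $\kappa<2-2/r-\beta$, then
\[
\sum_{j\geq0}2^{j(\beta+2/r)}d_{j,r}\lesssim\sqrt p\,\mu_p^\beta=p^{1/2+\beta(N-2)/4}.
\]
For $r=\infty$ this is \eqref{eq:main} in $\cC^\beta$, and for $r=2$ it is \eqref{eq:main} in $H^{1+\beta}$.

For $\cS=L^\infty$, the blocks with $2^j>\mu_p$ contribute $O(\sqrt p)$ by \eqref{eq:twolevel}. The remaining $O(\log p)$ blocks satisfy
\[
\sum_{2^j\leq\mu_p}\|\Delta_jD_t\|_{L^\infty}\lesssim\sum_{2^j\leq\mu_p}2^j\|\Delta_jD_t\|_{L^2}\lesssim\sqrt{\log p}\,\|D_t\|_{H^1}.
\]
This proves \eqref{eq:main}. The tail bound is Markov's inequality with $p=R^2$.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $\Lambda'=\sup_s\|G_s\|_{\cC^{-\kappa}}$. Its moments under $\Q$ are bounded by Doob's inequality, \eqref{eq:wickmoments} and \eqref{eq:density}. By \eqref{eq:kernel}, for $s<t\leq\infty$,
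\[
\|\Delta_j(D_t-D_s)\|_{L^\infty}\lesssim\Lambda'2^{j\kappa}\int_s^t(1+u4^j)^{-2}\,du\leq\Lambda'2^{j\kappa}\min\{t-s,\,4^{-j},\,16^{-j}/s\}.
\]
Interpolating between the first two entries gives the first bound. The third entry, with $t=\infty$, gives the second.
\end{proof}

\subsection{Lattice convergence}

\begin{proof}[Proof of (iii)]
All objects of Section~\ref{sec:sde} live on one probability space, and we now display their dependence on $\epsilon$. By Lemma~\ref{lem:wickconv} and \eqref{eq:density}, $\rho^\epsilon\to\rho^0$ and $\rho^\epsilon\avg{F^\epsilon,e_k}\to\rho^0\avg{F^0,e_k}$ in $L^2(\P)$ for every $k$. Doob's inequality and $\inf_s\rho_s^0>0$ show that
\[
\avg{G_s^\epsilon,e_k}=\E[\rho^\epsilon\avg{F^\epsilon,e_k}\,|\,\cF^s]/\rho_s^\epsilon\to\avg{G_s^0,e_k}
\]
uniformly in $s$, in $\P$-probability. Hence $\avg{D^\epsilon,e_k}$ converges uniformly and $\avg{\tilde W^\epsilon,e_k}$ converges locally uniformly, in $\P$-probability.

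The densities $\rho^\epsilon$ converge in $L^1(\P)$. So the law of $(\tilde W^\epsilon,\avg{D^\epsilon,e_k})$ under $\Q^\epsilon$ converges weakly to the corresponding law for $\epsilon=0$. By Proposition~\ref{prop:strong}, this says that
\[
(W,U_\epsilon)\to(W,U_0)\ \text{ in law under }\P,\qquad\text{where } U_\epsilon=\avg{\Phi^{\Delta_\epsilon},e_k}\in C([0,\infty]).
\]
The limit $U_0$ is a measurable function of $W$. Given $\delta>0$, we can therefore choose a continuous map $f$ with $\E[\|U_0-f(W)\|_\infty\wedge1]<\delta$. Convergence in law gives the same bound for $U_\epsilon$ when $\epsilon$ is small. Thus $U_\epsilon\to U_0$ in probability.

By (i), $\sup_t\|I_\epsilon\Phi_t^{\Delta_\epsilon}\|_{H^{\alpha'}}$ is bounded in every $L^p(\P)$ for each $\alpha'<2$. The convergence of the coefficients therefore implies the claimed convergence in $H^\alpha$ for all $\alpha<2$. Since $H^{3/2}\subset L^\infty$, it also implies convergence in $L^\infty(\Omega_\epsilon)$.

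Finally, restriction is bounded from $\cC^{\alpha'}(\Omega)$ to $\cC^{\alpha'}(\Omega_\epsilon)$ for $\alpha'>0$, because the $j$-th lattice block of $(S_{j-2}f)|_{\Omega_\epsilon}$ vanishes. Interpolation between $L^\infty(\Omega_\epsilon)$ and $\cC^{\alpha'}(\Omega_\epsilon)$, with $\alpha<\alpha'<2$, completes the proof.
\end{proof}

\section{Optimality of the estimates}

Throughout this section $j$ is large and $2^j\leq1/\epsilon$. Counting Fourier modes shows that, under $\gamma$, the variance of $\Delta_j\phi(x)$ is $\simeq1$ and the variance of $S_j\phi(x)$ is $\simeq j$.

\subsection{Arbitrary couplings: proof of Theorem \ref{thm:optimal}}

\begin{proof}[Proof of (i)]
Choose $j$ with $\eta\mu/2<2^j\leq\eta\mu$, where $\eta>0$ is a small constant. Let $\xi(\phi)=S_j\phi(0)$ if $\cS=L^\infty$, and $\xi(\phi)=\Delta_j\phi(0)$ otherwise. Let $\sigma^2$ be the variance of $\xi$ under $\gamma$.

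For $h\in\cK_{CR}$, Bernstein's inequality gives $|\xi(h)|\lesssim2^{2j/N}R^{2/N}\leq\eta^{2/N}R$. Apply Proposition~\ref{prop:conc} to $\cT=\{|\xi|\leq2\sigma\}$. For $\eta$ small and $R$ large, we obtain
\[
\nu(\xi>\sigma R/2)\leq e^{-R^2},\qquad\text{whereas}\qquad\gamma(\xi>\sigma R)\geq2e^{-R^2}.
\]
Under any coupling, $|\xi(\phi-\phi')|>\sigma R/2$ therefore has probability at least $e^{-R^2}$. The claim follows from
\[
\|f\|_{\cC^\alpha}\geq2^{j\alpha}|\Delta_jf(0)|,\qquad \|f\|_{H^{1+\beta}}\gtrsim2^{j\beta}|\Delta_jf(0)|,\qquad \|f\|_{L^\infty}\gtrsim|S_jf(0)|,
\]
together with $\sigma\simeq1$ in the first two cases and $\sigma\simeq\sqrt{\log R}$ in the third.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $\sigma^2\simeq1$ be the variance of $\Delta_j\phi(x)$ under $\gamma$. Put $\xi(\phi)=\Delta_j\phi(x)/\sigma$ and $g=\sigma^{-1}A^{-1}K_j(\cdot-x)$. Then $\|g\|_{H^1}=1$, $\xi(\phi)=\avg{\phi,Ag}$ and $\xi(g)=1$. By \eqref{eq:kernel} and $A^{-1}=\int_0^\infty q_s^2\,ds$, we have $\|g\|_{L^k}\lesssim2^{-2j/k}$. Bernstein's inequality and $\xi(g)=1$ give $\|g\|_{L^N}^N\gtrsim4^{-j}$.

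Fix $\zeta\in C_c^\infty(\R)$ with $\zeta\geq1_{[-2,2]}$, and let $\Psi(y)=(y-\partial_y)^N\zeta(y)$. This is a Lipschitz function. Integrating by parts $N$ times in the direction $g$, we obtain
\[
\E_\gamma[\Psi(\xi)]=0,\qquad \E_\nu[\Psi(\xi)]=\E_\nu[\zeta(\xi)\,e^V\partial_g^Ne^{-V}].
\]
The function $e^V\partial_g^Ne^{-V}$ equals $-\partial_g^NV$ plus a linear combination of products of at least two factors $\partial_g^kV=\int\wick{\cP^{(k)}(\phi)}\,g^k\,dx$ with $1\leq k<N$. Lemma~\ref{lem:product} with $r=1$ and $\theta=1/4$ bounds each such factor by $C\cN_{1/(4N)}(\phi)\,2^{-3j/2}$. Since $N$ is even, $\partial_g^NV=N!\,a_N\|g\|_{L^N}^N$. By \eqref{eq:wickmoments} and \eqref{eq:density},
\[
\E_\nu[\Psi(\xi)]=-N!\,a_N\|g\|_{L^N}^N\,\E_\nu[\zeta(\xi)]+O(8^{-j}).
\]
For $C$ large, $\gamma(|\xi|\leq2,\ V\leq C)\geq1/2$. As $Z\lesssim1$, it follows that $\E_\nu[\zeta(\xi)]\gtrsim1$. Thus, for $j\geq j_0$,
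\[
4^{-j}\lesssim\big|\E[\Psi(\xi(\phi))-\Psi(\xi(\phi'))]\big|\lesssim\E|\Delta_j(\phi-\phi')(x)| .
\]
Integrating over $x$ gives $4^j\,\E\|\Delta_j(\phi-\phi')\|_{L^2}\gtrsim1$. For $\epsilon=0$, Minkowski's inequality then gives
\[
\E\|\phi-\phi'\|_{H^2}\gtrsim\Big(\sum_j\big(4^j\,\E\|\Delta_j(\phi-\phi')\|_{L^2}\big)^2\Big)^{1/2}=\infty .\qedhere
\]
\end{proof}

\subsection{Logarithmic corrections: proof of Theorem \ref{thm:endpoint}}

Here $\epsilon=0$ and constants may depend on $p$. Let $G_s^\circ=\E[F\,|\,\cF^s]$, with the expectation taken under $\P$. This is $\cP'(X_s)$, Wick ordered with respect to the variance of $X_s$. We will compare $\Delta_jD_0$ with $-J_j$, where
\[
J_j=\int_0^\infty\dot c_s\Delta_jG_s^\circ\,ds .
\]

\begin{lemma}\label{lem:J}
For $r\in\{2,\infty\}$ and large $j$, we have $\big\|\,\|J_j\|_{L^r}\big\|_{2,\P}\gtrsim4^{-j}j^{\lambda_r}$.
\end{lemma}

\begin{proof}
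Let $r=2$. Keeping only the chaos of order $N-1$, Wick's theorem gives
\[
\E\Big|\int_0^\infty\hat q_s(k)^2\hat G_s^\circ(k)\,ds\Big|^2\gtrsim\iint\hat q_s(k)^2\,\hat q_{s'}(k)^2\,(\hat c_\infty-\hat c_{s\vee s'})^{*(N-1)}(k)\,ds\,ds' .
\]
Restrict to $s,s'\leq|k|^{-2}$. There $\hat q_s(k)\gtrsim1$, and $(\hat c_\infty-\hat c_{s\vee s'})(l)\gtrsim(1+|l|)^{-2}$ for $|l|\leq2|k|$. Restrict also $N-2$ of the momenta in the convolution to $|l|\leq|k|/N$. This gives the lower bound $c|k|^{-6}(\log|k|)^{N-2}$ for large $k$. Summing over $|k|\simeq2^j$ proves the claim.

For $r=\infty$ we use a tilting argument. With a small constant $\eta>0$, put
\[
f=\eta\sum_{i\leq j/2}K_i+\eta\sqrt j\,K_j,\qquad f_x=f(\cdot-x),\qquad M_x=e^{\avg{X_0,f_x}-\frac12\avg{f,A^{-1}f}} .
\]
By \eqref{eq:kernel},
\[
\avg{f,A^{-1}f_x}\lesssim\eta^2\sum_{i\geq0}(1+2^i|x|)^{-10}+\eta^2j(1+2^j|x|)^{-10}\lesssim\eta^2\log(2/|x|).
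\]
We can therefore fix $\eta$ so that $\E[(\int M_x\,dx)^2]=\int e^{\avg{f,A^{-1}f_x}}dx\lesssim1$.

Tilting by $M_x$ shifts $X_s$ by $A^{-1}q_sf_x$, so the mean of $G_s^\circ$ becomes $\cP'(A^{-1}q_sf_x)$. By the Cauchy--Schwarz inequality and translation invariance,
\begin{equation}\label{eq:tilt}
\big\|\,\|J_j\|_{L^\infty}\big\|_{2,\P}\gtrsim\int\E[M_xJ_j(x)]\,dx=\int_0^\infty\big(\dot c_s\Delta_j\cP'(h_s+g_s)\big)(0)\,ds,
\end{equation}
where $h_s=\eta A^{-1}q_s\sum_{i\leq j/2}K_i$ and $g_s=\eta\sqrt j\,A^{-1}q_sK_j$.

From their Fourier series, $|h_s|\lesssim j$, $|\nabla h_s|\lesssim2^{j/2}$ and $|g_s|\lesssim\sqrt j$. Taylor's formula gives
\[
\cP'(h_s+g_s)(y)=\cP'(h_s(y))+\cP''(h_s(0))\,g_s(y)+O\big(j^{N-2}(1+2^{j/2}|y|)\big).
\]
The first term has frequencies $O(2^{j/2})$, so $\Delta_j$ annihilates it. By \eqref{eq:kernel}, the error term contributes $O(4^{-j}j^{N-2})$ to \eqref{eq:tilt}.

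For the middle term, note that $0\leq(\dot c_s\Delta_jg_s)(0)\lesssim\sqrt j\,(1+s4^j)^{-2}$ and that $\cP''$ is bounded below. For $s\leq4^{-j}$ we have $(\dot c_s\Delta_jg_s)(0)\gtrsim\sqrt j$ and $h_s(0)\gtrsim j$, so $\cP''(h_s(0))\gtrsim j^{N-2}$. Hence \eqref{eq:tilt} is at least $c4^{-j}j^{N-3/2}$ for large $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:endpoint}]
Induction on $n$ gives $\hat c_\infty^{*n}(k)\lesssim(1+|k|)^{-2}\log^{n-1}(2+|k|)$. Hence $\E[(\Delta_jF(x))^2]\lesssim j^{N-2}$. By hypercontractivity, $\|\Delta_jF(x)\|_{\ell,\P}\lesssim\ell^{(N-1)/2}j^{(N-2)/2}$ uniformly in $\ell\geq2$. For $r=2$ take $\ell=p$. For $r=\infty$ take $\ell=p\vee j$ and use $\|\Delta_jF\|_{L^\infty}\lesssim2^{2j/\ell}\|\Delta_jF\|_{L^\ell}$. In both cases,
\begin{equation}\label{eq:Flog}
\big\|\,\|\Delta_jF\|_{L^r}\big\|_{p,\P}\lesssim j^{\lambda_r}.
\end{equation}
By \eqref{eq:density} the same holds under $\Q$, and \eqref{eq:transfer} gives the moment bound on $\Theta_j$.

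For the lower bound, observe that $\rho_s(G_s-G_s^\circ)=\E[(\rho-\rho_s)F\,|\,\cF^s]$. By \eqref{eq:Flog},
\[
\E_\Q\|\Delta_j(G_s-G_s^\circ)\|_{L^r}\lesssim j^{\lambda_r}\|\rho-\rho_s\|_{2,\P}.
\]
The last norm is bounded, and it tends to $0$ as $s\to0$ by martingale convergence. Integrating against $(1+s4^j)^{-2}ds$, we obtain
\begin{equation}\label{eq:DJ}
\E_\Q\|\Delta_jD_0+J_j\|_{L^r}=o(4^{-j}j^{\lambda_r}).
\end{equation}

We now use the Carbery--Wright inequality \cite[Theorem 8]{CW}. If $J\neq0$ is a Banach space valued polynomial of degree at most $d$ in Gaussian variables, then
\[
\P\big(\|J\|\leq\delta\,\E[\|J\|^2]^{1/2}\big)\leq Cd\,\delta^{1/d}.
\]
This applies to $J_j$ with $d=N-1$, since $J_j$ takes values in a finite dimensional space and is an $L^2$ limit of such polynomials. With Lemma~\ref{lem:J} and $\rho\in L^2(\P)$, it gives
\[
\Q\big(\|J_j\|_{L^r}\leq\delta4^{-j}j^{\lambda_r}\big)\lesssim\delta^{1/(2N-2)}.
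\]
Together with \eqref{eq:DJ} and Proposition~\ref{prop:strong}, this proves the second assertion.

Finally, take $r=2$. On the event $\{\Phi_0^\Delta\in H^2\}$ we have $\Theta_j\to0$, so this event has probability zero.
\end{proof}

\section{Uniformity in the volume: proof of Theorem \ref{thm:volume}}

We now work on $\epsilon\Z^2/L\Z^2$. The construction of Section~\ref{sec:sde} applies to each fixed torus, but \eqref{eq:density} and \eqref{eq:energy} are not uniform in $L$. We replace them by local estimates. All constants in this section are independent of $L$.

Choose $\psi,\tilde\psi\in C_c^\infty((-1,1)^2,[0,1])$, even in each coordinate, with $\tilde\psi=1$ on the support of $\psi$ and $\sum_{z\in\Z^2}\psi(\cdot-z)=1$. Write $\psi_z,\tilde\psi_z$ for their translates by $z\in\Z^2/L\Z^2$. We regard a function supported in $z+(-1,1)^2$ as a function on a torus of side $2$, and take its norms there. Sections~\ref{sec:besov} and~\ref{sec:conc} apply to that torus with different constants.

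\subsection{Local estimates on Wick powers}

\begin{proposition}\label{prop:local}
For $1\leq n\leq N$, $0<\kappa\leq2/N$, $p\geq2$ and every site $x$,
\[
\|\Delta_j\wick{\phi^n}(x)\|_{p,\nu}\lesssim p^{n/2}(2^j/\mu_p)^\kappa .
\]
\end{proposition}

\begin{proof}
Let $\kappa'=\kappa/(8N)\leq\kappa_0$ and put
\[
U_z(\phi)=\|\psi_z\wick{\phi^n}\|_{\cC^{-\kappa}},\qquad \cN^z(X)=1+\sum_{k=1}^N\|\psi_z\wick{X^k}\|_{\cC^{-\kappa'}} .
\]
The covariance of $\gamma$ is locally bounded in each $L^r$, $r<\infty$, uniformly in $\epsilon$ and $L$. So, as in \eqref{eq:wickmoments}, the moments of $\cN^z$ under $\gamma$ are uniformly bounded. For $M$ large, the set $\cT=\{\sum_z(\cN^z)^{2N}\leq ML^2\}$ therefore has $\gamma(\cT)\geq1/2$.

Since $\psi_z\wick{X^k}h^l=(\psi_z\wick{X^k})(\tilde\psi_zh)^l$, the proofs of Lemmas~\ref{lem:coercive} and~\ref{lem:det}(a) apply in each box. Moreover,
\begin{equation}\label{eq:localsum}
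\sum_z\|\tilde\psi_zh\|_{H^1}^2\lesssim\|h\|_{H^1}^2,\qquad \sum_z\|\tilde\psi_zh\|_{L^N}^N\lesssim\|h\|_{L^N}^N .
\end{equation}
Summing the estimates in the proof of Lemma~\ref{lem:coercive} over $z$ gives
\[
V(X+h)\geq\frac{a_N}2\|h\|_{L^N}^N-\delta\|h\|_{H^1}^2-C_\delta L^2,\qquad X\in\cT .
\]
As in Lemma~\ref{lem:nelson}, it follows that $\|d\nu/d\gamma\|_{2,\gamma}\leq e^{CL^2}$, and we still have $Z\geq1$. The proof of Proposition~\ref{prop:conc}, with $RL$ in place of $R$, now yields
\[
\nu(\cT+\cK_{CRL})\geq1-e^{-R^2L^2},\qquad R\geq1 .
\]

Let $X\in\cT$ and $h\in\cK_{CRL}$. By \eqref{eq:localsum} and averaging, one of the $L^2/4$ points $z\in2\Z^2/L\Z^2$ satisfies both $\cN^z(X)\leq C'$ and $\tilde\psi_zh\in\cK_{C'R}$. At this point, Lemma~\ref{lem:det}(a) gives $U_z(X+h)\leq b(R):=C''R^n\mu^{-\kappa}$. Hence
\begin{equation}\label{eq:dissem}
\nu\big(U_z>b(R)\text{ for all }z\in2\Z^2/L\Z^2\big)\leq e^{-R^2L^2}.
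\end{equation}

The measure $\nu$ has nearest neighbour interactions and is invariant under the symmetries of the torus. It is therefore reflection positive through the lines of sites $x_i\in1+2\Z$. These lines cut the torus into blocks $z+[-1,1]^2$, with an even number in each direction. The chessboard estimate \cite{FILS} states that an event depending on one block has probability at most the $(L^2/4)$-th root of the probability that all its reflected copies occur.

By the symmetry of $\psi$, the reflected copies of $\{U_0>b(R)\}$ are the events in \eqref{eq:dissem}. Thus $\nu(U_0>b(R))\leq e^{-R^2}$. By \eqref{eq:tailmoment} and translation invariance, $\|U_z\|_{p,\nu}\lesssim p^{n/2}\mu_p^{-\kappa}$ for all $z$.

It remains to sum over the boxes, and we may take $x=0$. Let $k_z=\tilde\psi_zK_j$. By \eqref{eq:kernel},
\[
\|k_z\|_{L^1}+2^{-j}\|\nabla k_z\|_{L^1}\lesssim(1+|z|)^{-3}.
\]
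Hence $\|\Delta_ik_z\|_{L^1}\lesssim\min\{1,2^{j-i}\}(1+|z|)^{-3}$ on the small torus, and
\[
|\Delta_j\wick{\phi^n}(0)|\leq\sum_z|\avg{\psi_z\wick{\phi^n},k_z}|\lesssim\sum_zU_z\sum_i2^{i\kappa}\|\Delta_ik_z\|_{L^1}\lesssim2^{j\kappa}\sum_z(1+|z|)^{-3}U_z .
\]
Minkowski's inequality completes the proof.
\end{proof}

\subsection{Estimates on the difference field}

\begin{proof}[Proof of Theorem \ref{thm:volume}]
Let $\kappa=\min\{2/N,(2-\alpha)/4\}$. We claim that, for every site $x$,
\begin{equation}\label{eq:pointwise}
\Big\|\sup_{t\geq0}|\Delta_jD_t(x)|\Big\|_{p,\Q}\lesssim\sqrt p\,\min\{1,(\mu_p/2^j)^{2-\kappa}\}.
\end{equation}
By \eqref{eq:kernel} and translation invariance, the argument for \eqref{eq:transfer} bounds the left-hand side by $C4^{-j}\|\Delta_jF(0)\|_{p,\Q}$. For $2^j>\mu_p$, Proposition~\ref{prop:local} then gives \eqref{eq:pointwise}.

For $2^j\leq\mu_p$, write
\[
D_t=q_tX_0+(X_t-q_tX_0)-\int_t^\infty q_s\,d\tilde W_s .
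\]
By \eqref{eq:kernel}, the kernels of $q_t\tilde\Delta_j$, $t\geq0$, are dominated by one function with bounded $L^1$ norm. Therefore
\[
\Big\|\sup_t|\Delta_jq_tX_0(x)|\Big\|_p\lesssim\|\Delta_jX_0(0)\|_p\lesssim\sqrt p,
\]
both under $\P$ and, by Proposition~\ref{prop:local} with $n=1$, under $\Q$. Doob's inequality gives $\|\sup_t|\Delta_jX_t(x)|\|_{p,\P}\lesssim\sqrt p$, and the same for the third term under $\Q$. Under $\P$, the covariance of $X_t$ with $X_0$ is $q_tA^{-1}$, so the process $(X_t-q_tX_0)_t$ is independent of $X_0$. It thus has the same law under $\P$ and $\Q$, and the preceding bounds control it too. This proves \eqref{eq:pointwise}.

Since $w(x)\leq w(y)(1+|x-y|)$, H\"older's inequality and \eqref{eq:kernel} give
\[
\|w\Delta_jf\|_{L^\infty}\lesssim2^{2j/p}\|w\Delta_jf\|_{L^p}.
\]
For $p\geq\max\{4/\vartheta,2/\kappa\}$ we have $\|w\|_{L^p}\lesssim1$ and $\alpha+2/p\leq2-3\kappa$. By Fubini's theorem and \eqref{eq:pointwise},
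\[
\Big\|\sup_{t\geq0}\|D_t\|_{\cC^\alpha(w)}\Big\|_{p,\Q}\lesssim\sqrt p\sum_j2^{j(\alpha+2/p)}\min\{1,(\mu_p/2^j)^{2-\kappa}\}\lesssim\sqrt p\,\mu_p^{\alpha+2/p}\lesssim\sqrt p\,\mu_p^\alpha .
\]
Smaller $p$ follow by monotonicity, and Proposition~\ref{prop:strong} transfers the bound to $\Phi^\Delta$.
\end{proof}

\end{document}
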